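\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf Mean-field backward stochastic differential equations with quadratic growth: a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

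\begin{document}
\maketitle

\noindent{\bf Abstract:}
We give a short, self-contained proof of the local and global existence and uniqueness theorems of Hao, Hu, Tang, and Wen for one-dimensional mean-field backward stochastic differential equations (BSDEs) with a bounded terminal value and a generator $g(t,Y,Z,\PP_Y,\PP_Z)$ of quadratic growth in $Z$. The drift is taken as the unknown, and a single stability estimate allows continuation from the generator $0$ to the generator $g$. Local and global solutions then follow directly from their a priori bounds. The proof uses no existence theorem for nonlinear BSDEs, no result from the theory of BMO martingales, and no pasting of solutions in time.

\medskip
\noindent{\bf Key words:} Backward stochastic differential equation, mean-field, quadratic growth, method of continuity.

\medskip
\noindent{\bf AMS subject classifications.} 60H10, 60H30

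\section{Introduction}

Mean-field BSDEs describe the limits of weakly interacting backward systems. Their theory for Lipschitz generators is due to Buckdahn, Djehiche, Li, and Peng \cite{BDLP} and Buckdahn, Li, and Peng \cite{BLP}. This paper concerns the quadratic case. Let $W$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\cF,\PP)$, with augmented natural filtration $\{\cF_t\}$, and let $T>0$. We consider the one-dimensional equation
\begin{equation}\label{bsde}
Y_t=\eta+\int_t^Tg(s,Y_s,Z_s,\PP_{Y_s},\PP_{Z_s})\,ds-\int_t^TZ_s\,dW_s,
\end{equation}
where $\PP_\xi$ is the law of $\xi$, the terminal value $\eta$ is bounded, and the generator $g$ may grow quadratically in $Z$.

When no law appears in $g$, such equations were solved by Kobylanski \cite{Ko} through monotone approximation, and Briand and Hu \cite{BH} treated unbounded data. Other constructions are those of Tevzadze \cite{Te}, who adds up solutions of equations with small data under bounds on the second derivatives of $g$, and of Briand and Elie \cite{BE}, who use Malliavin calculus. Harter and Richou \cite{HR} and Jackson and \v{Z}itkovi\'c \cite{JZ} solve certain quadratic systems by means of estimates for linear BSDEs with unbounded coefficients.

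In the mean-field case, Hibon, Hu, and Tang \cite{HHT} let $g$ depend on the expectations of $Y$ and $Z$. Hao, Hu, Tang, and Wen \cite{HHTW} allowed dependence on the laws. Their main result, in Section~3 of that paper, gives a unique local solution of \eqref{bsde}, and a unique global solution in four cases:
(i) $g$ is bounded in $\PP_Z$;
(ii) $g$ is strictly quadratic in $Z$ and sub-quadratic in $\PP_Z$;
(iii) $g$ is sub-quadratic in $\PP_Z$ with a small coefficient;
(iv) $g=g_1(t,Z)+g_2(t,\PP_Z)$.
Their proof follows the scheme of Hu and Tang \cite{HT} and Fan, Hu, and Tang \cite{FHT}. One freezes some arguments of $g$ and solves the resulting quadratic BSDE by \cite{BH}. One then obtains a contraction on a short interval, using Kazamaki's theory of BMO martingales \cite{Ka}, and pastes the local solutions together. The extensions to systems by Tang and Yang \cite{TY} and Jiang, Li, and Shen \cite{JLS2}, and to jumps in \cite{JLS1}, also begin with a local fixed-point argument.

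Here we work on the whole interval at once. We write \eqref{bsde} as an equation $f=Gf$ for the drift $f$ of $Y$, where evaluating $G$ requires only martingale representation. The central step is the estimate
\[
\|Gf-G\bar f\|_*\le C\,\|(f-\lambda Gf)-(\bar f-\lambda G\bar f)\|_*,\qquad 0\le\lambda\le1,
\]
on bounded subsets of a suitable Banach space (Proposition~\ref{stab}). It gives uniqueness immediately. It also carries existence from $\lambda=0$ to $\lambda=1$ as soon as an a priori bound is available (Theorem~\ref{crit}). The local theorem (Theorem~\ref{local}) and cases (i)--(iii) (Theorems~\ref{g1}, \ref{g2}, and~\ref{g3}) then take a few lines each, under a weaker continuity assumption than in \cite{HHTW}. Case (iv) is Proposition~\ref{g4}; there $g_2$ has to be deterministic, as Remark~\ref{counter} shows. Besides martingale representation, we use only the It\^o--Tanaka formula, Girsanov's theorem, Gronwall's inequality, and the contraction principle. In particular, Kobylanski's existence theorem for generators that are locally Lipschitz in the sense of \eqref{lip} is reproved along the way.

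Several ingredients are known. The continuation lemma combines Granas's homotopy argument for contractions \cite{Gr} with the stability of openness under Campanato's nearness of operators \cite{Ca,Ta}. Continuation in a parameter is also familiar for monotone forward-backward equations \cite{HP}. Linearization by a change of measure is used in \cite{HIM,HT,HHTW}. The a priori bounds are those of \cite{BH,FHT,HHTW} in a condensed form. What we add is the stability estimate for the drift, and its use in place of the whole construction described above.

Section~\ref{sec2} fixes the notation and proves three elementary lemmas. Section~\ref{sec3} contains the stability estimate, the local theorem, and the global theorems. Section~\ref{sec4} concludes.

\section{Preliminaries}\label{sec2}

We write $\E_\tau$ for the conditional expectation given $\cF_\tau$, and $\|\cdot\|_2$ for the norm of $L^2(\PP)$. We set $\sgn(0)=0$. The space $\mathcal P_2(\R^k)$ of probability measures with a finite second moment carries the Wasserstein distance $\cW_2$, and we put $|\mu|:=\cW_2(\mu,\delta_0)$. Thus $|\PP_\xi|=\|\xi\|_2$ and $\cW_2(\PP_\xi,\PP_{\bar\xi})\le\|\xi-\bar\xi\|_2$.

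Fix $t_0\in[0,T)$. All processes are progressively measurable on $[t_0,T]$, stopping times take values in $[t_0,T]$, and integrands are identified when they agree $d\PP\times dt$-a.e. Let $S^\infty$ be the space of bounded continuous real processes, with the essential supremum norm $\|\cdot\|_\infty$. Let $\cM$ and $\cZ^2$ be the spaces of real processes $f$ and of $\R^d$-valued processes $Z$, respectively, for which
\[
\|f\|_*:=\sup_\tau\Big\|\E_\tau\int_\tau^T|f_s|\,ds\Big\|_\infty<\infty,
\qquad
\|Z\|_{\cZ}^2:=\big\||Z|^2\big\|_*<\infty .
\]
By monotone convergence, absolutely convergent series converge in $\cM$, so $\cM$ is a Banach space. The Cauchy--Schwarz inequality and the choice $\tau=t_0$ give
\begin{equation}\label{norms}
\|ab\|_*^2\le\|a^2\|_*\|b^2\|_*,
\qquad
\big\|(\E|f_s|)_s\big\|_*=\E\int_{t_0}^T|f_s|\,ds\le\|f\|_* .
\end{equation}

\begin{definition}
A \emph{bounded solution} of \eqref{bsde} on $[t_0,T]$ is a pair $(Y,Z)\in S^\infty\times\cZ^2$ that satisfies \eqref{bsde} almost surely for all $t\in[t_0,T]$.
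\end{definition}

This is the class in which \cite{HHTW} proves existence and uniqueness.

\begin{lemma}\label{lin}
For $\xi\in L^\infty(\cF_T)$ and $f\in\cM$, there is a unique $(Y,Z)\in S^\infty\times\cZ^2$ with $dY=-f\,dt+Z\,dW$ and $Y_T=\xi$. It satisfies
\[
\|Y\|_\infty\le\|\xi\|_\infty+\|f\|_*,\qquad
\|Z\|_\cZ^2\le\|\xi\|_\infty^2+2\|Y\|_\infty\|f\|_* .
\]
\end{lemma}

\begin{proof}
Necessarily $Y_t=\E_t[\xi+\int_t^Tf_s\,ds]$, which gives the first bound, and $Z$ is the integrand that represents the martingale $Y+\int_{t_0}^\cdot f_s\,ds$. It\^o's formula for $Y^2$ and localization give $\E_\tau\int_\tau^T|Z_s|^2ds\le\E_\tau[\xi^2+2\int_\tau^T|Y_sf_s|\,ds]$.
\end{proof}

The next lemma follows from \cite{Ka}. We give a direct proof, in the spirit of the BSDE approach of Chikvinidze and Mania \cite{CM}.

\begin{lemma}\label{gir}
Let $p\in\cM$, and let $b$ be an $\R^d$-valued process with $|b|^2\le p$. Let $L$ be the stochastic exponential of $\int_{t_0}^\cdot b\,dW$. Then $d\Q:=L_T\,d\PP$ is a probability measure equivalent to $\PP$, and
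\[
\E^\Q_t\int_t^Tp_s\,ds\le2e^{\|p\|_*},\qquad t\in[t_0,T].
\]
\end{lemma}

\begin{proof}
Put $R=\|p\|_*$ and $W^b=W-\int_{t_0}^\cdot b\,ds$. Let $(\Gamma,N)$ be given by Lemma~\ref{lin} with $\xi=0$ and $f=p$, so that $0\le\Gamma\le R$. Since $N\cdot b\le\frac12|N|^2+\frac12p$,
\begin{equation}\label{pot}
de^{-\Gamma}=e^{-\Gamma}\big(p-N\cdot b+\tfrac12|N|^2\big)dt-e^{-\Gamma}N\,dW^b
\ge\tfrac12e^{-R}p\,dt-e^{-\Gamma}N\,dW^b .
\end{equation}
Let $\sigma_n=T\wedge\inf\{t:\int_{t_0}^t(p+|N|^2)\,ds\ge n\}$. Under the probability $d\Q_n=L_{\sigma_n}d\PP$, the process $W^b$ is a Brownian motion up to $\sigma_n$. As $0<e^{-\Gamma}\le1$, \eqref{pot} gives
\[
\E[L_{\sigma_n}\log L_{\sigma_n}]=\frac12\E^{\Q_n}\int_{t_0}^{\sigma_n}|b|^2ds\le\frac12\E^{\Q_n}\int_{t_0}^{\sigma_n}p\,ds\le e^R .
\]
Hence $(L_{\sigma_n})_n$ is uniformly integrable and $\E L_T=1$. Now integrate \eqref{pot} over $[t,t\vee\sigma_n]$, apply $\E_t^\Q$, and let $n\to\infty$.
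\end{proof}

The last lemma is the continuation principle. The map $G$ in it need be neither compact nor contractive.

\begin{lemma}\label{cont}
Let $O$ be a bounded open neighbourhood of $0$ in a Banach space $X$. Let $G:\overline O\to X$ and $F_\lambda:=I-\lambda G$. Suppose that there is $C>0$ such that, for every $\lambda\in[0,1]$,
\begin{enumerate}
\item[\rm(a)] $\|Gx-G\bar x\|\le C\|F_\lambda x-F_\lambda\bar x\|$ for all $x,\bar x\in\overline O$;
\item[\rm(b)] $F_\lambda$ has no zero on $\partial O$.
\end{enumerate}
Then $G$ has a fixed point in $O$.
\end{lemma}

\begin{proof}
By (a) with $\lambda=0$, the map $G$ is Lipschitz and hence bounded. Also by (a),
\begin{equation}\label{inj}
\|x-\bar x\|\le(1+C)\|F_\lambda x-F_\lambda\bar x\| .
\end{equation}
So $H_\lambda:=G\circ F_\lambda^{-1}$ is well defined and $C$-Lipschitz on $D_\lambda:=F_\lambda(O)$, and
\[
D_{\lambda+s}=(I-sH_\lambda)(D_\lambda).
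\]
Let $|s|\le1/(2C)$, and suppose that $D_\lambda$ contains the closed ball with centre $y_0$ and radius $r$. If $\|w-(y_0-sH_\lambda y_0)\|\le r/2$, then $y\mapsto w+sH_\lambda y$ is a contraction of this ball into itself. It has a fixed point, so $w\in D_{\lambda+s}$.

We use this observation twice. First, it shows that $D_{\lambda+s}$ is open whenever $D_\lambda$ is. Since $D_0=O$, finitely many steps show that every $D_\lambda$ is open. Second, with $y_0=w=0$ and $s$ small, it shows that $\Lambda:=\{\lambda:0\in D_\lambda\}$ is open in $[0,1]$.

The set $\Lambda$ is also closed. Indeed, by \eqref{inj} the zeros $x_\lambda\in O$ of $F_\lambda$, $\lambda\in\Lambda$, satisfy
\[
\|x_\lambda-x_{\lambda'}\|\le(1+C)\|F_\lambda x_{\lambda'}\|\le(1+C)|\lambda-\lambda'|\sup_{\overline O}\|G\| .
\]
If $\Lambda\ni\lambda_n\to\lambda$, then $x_{\lambda_n}$ therefore converges to a zero of $F_\lambda$ in $\overline O$, which lies in $O$ by (b). Since $0\in\Lambda$, we conclude that $1\in\Lambda$.
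\end{proof}

\section{Existence and Uniqueness}\label{sec3}

Throughout this section, $K_1,K_2,\gamma,\tilde\gamma>0$, $\beta,\beta_0,\gamma_0\ge0$, and $\alpha\in[0,1)$ are constants, and $\phi,\phi_0:[0,\infty)\to[0,\infty)$ are nondecreasing. The terminal value $\eta$ is $\cF_T$-measurable, $\theta$ is a nonnegative process, and
\[
\|\eta\|_\infty\le K_1,\qquad\Big\|\int_0^T\theta_s\,ds\Big\|_\infty\le K_2 .
\]
The generator $g:\Omega\times[0,T]\times\R\times\R^d\times\mathcal P_2(\R)\times\mathcal P_2(\R^d)\to\R$ is progressively measurable when its last four arguments are fixed. Inequalities for $g$ are required for $d\PP\times dt$-a.e.\ $(\omega,t)$ and all values of the other arguments.

\subsection{Stability and solvability}

\begin{assumption}\label{A1}
The process $g(\cdot,0,0,\delta_0,\delta_0)$ belongs to $\cM$, and there is a nondecreasing function $\psi:[0,\infty)\to[1,\infty)$ such that
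\begin{equation}\label{lip}
\begin{aligned}
&|g(t,y,z,\mu_1,\mu_2)-g(t,\bar y,\bar z,\bar\mu_1,\bar\mu_2)|\\
&\quad\le\psi\big(|y|\vee|\bar y|\vee|\mu_1|\vee|\bar\mu_1|\big)\big(1+|z|+|\bar z|+|\mu_2|+|\bar\mu_2|\big)\\
&\qquad\times\big(|y-\bar y|+|z-\bar z|+\cW_2(\mu_1,\bar\mu_1)+\cW_2(\mu_2,\bar\mu_2)\big).
\end{aligned}
\end{equation}
\end{assumption}

\begin{remark}\label{compare}
Each of Assumptions 1, 2, and 4 of \cite{HHTW} implies Assumption~\ref{A1}. In those conditions the factor multiplying $\cW_2(\mu_2,\bar\mu_2)$ grows at most like $1+|\mu_2|^\alpha+|\bar\mu_2|^\alpha$, and $x^\alpha\le1+x$. The generator $|z|^2+\sin(y+|\mu_2|^2)$ satisfies Assumption~\ref{A1} but none of those three conditions.
\end{remark}

For $f\in\cM$, let $(Y^f,Z^f)$ be the pair given by Lemma~\ref{lin} with $\xi=\eta$. By that lemma applied to differences, it depends continuously on $f$. Define
\[
(Gf)_s:=g\big(s,Y^f_s,Z^f_s,\PP_{Y^f_s},\PP_{Z^f_s}\big).
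\]
Comparing with the point $(0,0,\delta_0,\delta_0)$ in \eqref{lip} and using \eqref{norms}, we see that
\begin{equation}\label{bdd}
(Y,Z)\mapsto g(\cdot,Y,Z,\PP_Y,\PP_Z)\ \text{ maps bounded subsets of }S^\infty\times\cZ^2\text{ to bounded subsets of }\cM .
\end{equation}
Hence $G$ maps $\cM$ into itself, and the bounded solutions of \eqref{bsde} with generator $\lambda g$ are exactly the pairs $(Y^f,Z^f)$ with $f=\lambda Gf$.

\begin{proposition}\label{stab}
Let Assumption~\ref{A1} hold and let $R>0$. There is a constant $C$ such that, for all $\lambda\in[0,1]$ and all $f,\bar f\in\cM$ of norm at most $R$,
\[
\|Gf-G\bar f\|_*\le C\,\|(f-\lambda Gf)-(\bar f-\lambda G\bar f)\|_* .
\]
\end{proposition}

\begin{proof}
Below, $C$ depends only on $(R,K_1,T,\psi)$ and may change from line to line. Put
\[
e=Gf-G\bar f,\qquad k=f-\bar f,\qquad h=k-\lambda e,\qquad U=Y^f-Y^{\bar f},\qquad V=Z^f-Z^{\bar f}.
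\]
Then $dU=-k\,dt+V\,dW$ and $U_T=0$. Fix $\delta>\|h\|_*$. It suffices to prove that $\|e\|_*\le C\delta$.

Introduce the deterministic functions $u(t)=\big\|\sup_{s\in[t,T]}|U_s|\big\|_\infty$ and $v(t)=\|V_t\|_2$, and the process
\[
a_s=2\psi(K_1+R)\big(1+|Z^f_s|+|Z^{\bar f}_s|+\|Z^f_s\|_2+\|Z^{\bar f}_s\|_2\big)\ge1 .
\]
By Lemma~\ref{lin}, \eqref{norms}, and \eqref{lip},
\begin{equation}\label{ek}
\|a^2\|_*\le C,\qquad|e|\le a\,(|V|+u+v),\qquad|k|\le|e|+|h| .
\end{equation}

\emph{Step 1: an estimate of $u$.} Fix a sign $\pm$. Apply Lemma~\ref{gir} with $b=\pm aV/|V|$ (and $b=0$ where $V=0$) and $p=a^2+|h|/\delta$. Since $\|p\|_*\le C$, it gives $\E_t^\Q\int_t^Ta^2ds\le C$ and $\E_t^\Q\int_t^T|h|\,ds\le C\delta$. In terms of the $\Q$-Brownian motion $W^b=W-\int_{t_0}^\cdot b\,ds$,
\[
d(\pm U)=(a|V|\mp k)\,dt\pm V\,dW^b\ge-\big(a(u+v)+|h|\big)dt\pm V\,dW^b .
\]
As $U$ is bounded, localization and the Cauchy--Schwarz inequality yield
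\[
\pm U_t\le\E^\Q_t\int_t^T\big(a(u+v)+|h|\big)ds\le C\Big(\int_t^T(u^2+v^2)\,ds\Big)^{1/2}+C\delta .
\]
The right-hand side is deterministic and nonincreasing in $t$, and $U$ is continuous. Therefore
\begin{equation}\label{u}
u(t)^2\le C\int_t^T(u^2+v^2)\,ds+C\delta^2 .
\end{equation}

\emph{Step 2: an estimate of $v$.} Let $m(s)=\E[a_s^2]\ge1$, so that $\int_{t_0}^Tm\,ds\le C$. By \eqref{ek}, $\E|k_s|\le\sqrt m\,(u+2v)+\E|h_s|$. It\^o's formula for $U^2$ under $\PP$ and Young's inequality give
\[
\int_t^Tv^2ds\le2\int_t^Tu\,\E|k_s|\,ds\le\frac12\int_t^Tv^2ds+10\int_t^Tmu^2ds+2u(t)\delta .
\]
Insert the resulting bound on $\int_t^Tv^2ds$ into \eqref{u}, and use $Cu(t)\delta\le\frac12u(t)^2+\frac12C^2\delta^2$. We obtain
\[
u(t)^2\le C\int_t^Tmu^2\,ds+C\delta^2 .
\]
Gronwall's inequality now gives $\|U\|_\infty=u(t_0)\le C\delta$.

\emph{Step 3: conclusion.} By Lemma~\ref{lin}, $\|V\|_\cZ^2\le2\|U\|_\infty\|k\|_*\le C\delta(\|e\|_*+\delta)$. Hence, by \eqref{ek} and \eqref{norms},
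\[
\|e\|_*\le C\big(\|U\|_\infty+\|V\|_\cZ\big)\le C\delta+\tfrac12\|e\|_* .
\]
Since $\|e\|_*<\infty$, the proof is complete.
\end{proof}

\begin{theorem}\label{crit}
Let Assumption~\ref{A1} hold.
\begin{enumerate}
\item[\rm(i)] BSDE \eqref{bsde} has at most one bounded solution on $[t_0,T]$.
\item[\rm(ii)] Let $A>K_1$ and $B>K_1^2$. Suppose that, for each $\lambda\in[0,1]$, every bounded solution with generator $\lambda g$ that satisfies
\begin{equation}\label{AB}
\|Y\|_\infty\le A,\qquad\|Z\|^2_\cZ\le B
\end{equation}
satisfies both inequalities strictly. Then \eqref{bsde} has a bounded solution on $[t_0,T]$ satisfying \eqref{AB}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $f=Gf$ and $\bar f=G\bar f$, then Proposition~\ref{stab} with $\lambda=1$ gives $Gf=G\bar f$, that is, $f=\bar f$.

(ii) By \eqref{bdd}, there is $R>0$ such that $\|Gf\|_*<R$ whenever $(Y^f,Z^f)$ satisfies \eqref{AB}. The set
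\[
O=\big\{f\in\cM:\ \|Y^f\|_\infty<A,\ \|Z^f\|_\cZ^2<B,\ \|f\|_*<R\big\}
\]
is bounded and open, and it contains $0$ by Lemma~\ref{lin}. If $f\in\overline O$ and $f=\lambda Gf$, then $f\in O$, by the hypothesis and the choice of $R$. This is condition (b) of Lemma~\ref{cont}, and condition (a) is Proposition~\ref{stab}. So $G$ has a fixed point in $O$.
\end{proof}

Only a priori bounds remain to be found. They all come from the usual exponential transform.

\begin{lemma}\label{apr}
Let $f\in\cM$ and $(Y,Z)=(Y^f,Z^f)$. Suppose that $\sgn(Y)f\le\rho+\frac\gamma2|Z|^2$ for a process $\rho\ge0$, and that $\int_t^T\rho_s\,ds\le r(t)$ a.s.\ for a deterministic function $r:[t_0,T]\to[0,\infty)$. Then
\[
|Y_t|\le K_1+r(t),\qquad
\|Z\|_\cZ^2\le\frac1{\gamma^2}e^{2\gamma K_1}+\frac{2r(t_0)}\gamma e^{2\gamma\|Y\|_\infty}.
\]
\end{lemma}

\begin{proof}
For $c>0$, apply the It\^o--Tanaka formula and drop the nonnegative local time term. As $Z=0$ a.e.\ on $\{Y=0\}$, this gives
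\[
de^{c|Y|}\ge c\,e^{c|Y|}\Big(\frac{c-\gamma}2|Z|^2-\rho\Big)dt+c\,e^{c|Y|}\sgn(Y)Z\,dW .
\]
Taking $c=\gamma$ shows that $\exp\{\gamma|Y_s|+\gamma\int_t^s\rho\}$, $s\in[t,T]$, is a bounded submartingale, which gives the first bound. For the second, take $c=2\gamma$, integrate over $[\tau,T]$, and apply $\E_\tau$.
\end{proof}

\subsection{Local solution}

\begin{assumption}\label{A2}
$\displaystyle|g(t,y,z,\mu_1,\mu_2)|\le\theta_t+\phi(|y|)+\frac\gamma2|z|^2+\phi_0(|\mu_1|)+\gamma_0|\mu_2|^{1+\alpha}$.
\end{assumption}

This is the growth condition of \cite[Assumption 1]{HHTW}. We use the same radii as that paper:
\[
L_1=2(K_1+K_2),\qquad L_2=\frac2{\gamma^2}e^{2\gamma K_1}+\frac{4K_2}\gamma e^{2\gamma L_1}.
\]

\begin{theorem}\label{local}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and let $\varepsilon\in(0,T]$ satisfy
\begin{equation}\label{eps}
\big(\phi(L_1)+\phi_0(L_1)\big)\,\varepsilon+\gamma_0L_2^{\frac{1+\alpha}2}\varepsilon^{\frac{1-\alpha}2}\le K_2 .
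\end{equation}
Then \eqref{bsde} has a unique bounded solution on $[T-\varepsilon,T]$, and it satisfies $\|Y\|_\infty\le L_1$ and $\|Z\|_\cZ^2\le L_2$.
\end{theorem}

\begin{proof}
Take $t_0=T-\varepsilon$, $A=L_1>K_1$, and $B=L_2>K_1^2$. Let $(Y,Z)$ be a bounded solution with generator $\lambda g$ that satisfies \eqref{AB}, and put
\[
\rho_s=\theta_s+\phi(L_1)+\phi_0(L_1)+\gamma_0\|Z_s\|_2^{1+\alpha}.
\]
H\"older's inequality and \eqref{eps} give $\int_{t_0}^T\rho_s\,ds\le2K_2$. So Lemma~\ref{apr} yields
\[
\|Y\|_\infty\le K_1+2K_2<L_1,\qquad
\|Z\|_\cZ^2\le\frac1{\gamma^2}e^{2\gamma K_1}+\frac{4K_2}\gamma e^{2\gamma L_1}<L_2,
\]
and Theorem~\ref{crit} applies.
\end{proof}

Condition \eqref{eps} holds for all small $\varepsilon$ and involves only $(\phi,\phi_0,\gamma,\gamma_0,\alpha,K_1,K_2)$. Thus Theorem~\ref{local} contains \cite[Theorem 3.3]{HHTW}. It also gives uniqueness among all bounded solutions, and not only in the ball with radii $L_1$ and $L_2$.

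\subsection{Global solution}

From now on $t_0=0$. Cases (i) and (ii) of the introduction share a one-sided growth condition.

\begin{assumption}\label{A3}
$\displaystyle\sgn(y)\,g(t,y,z,\mu_1,\mu_2)\le\theta_t+\beta|y|+\frac\gamma2|z|^2+\beta_0|\mu_1|+\gamma_0|\mu_2|^{1+\alpha}$.
\end{assumption}

Let Assumptions~\ref{A1} and~\ref{A3} hold. Let $(Y,Z)$ be a bounded solution with generator $\lambda g$, where $\lambda\in[0,1]$, and let $f\in\cM$ be its drift. Put $\bar\beta=\beta+\beta_0$, $u(t)=\big\|\sup_{s\in[t,T]}|Y_s|\big\|_\infty$, $v(t)=\|Z_t\|_2$, and
\[
\rho=\theta+\bar\beta u+\lambda\gamma_0v^{1+\alpha},\qquad
w(t)=K_1+K_2+\int_t^T\big(\bar\beta u+\lambda\gamma_0v^{1+\alpha}\big)ds .
\]
The function $w$ is finite and nonincreasing. Lemma~\ref{apr}, with $r=w-K_1$, gives
\begin{equation}\label{w}
u\le w,\qquad\|Z\|_\cZ^2\le\Phi(w(0)),\qquad\text{where }\ \Phi(x):=\frac1{\gamma^2}e^{2\gamma K_1}+\frac{2x}\gamma e^{2\gamma x}.
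\end{equation}
Therefore \emph{it suffices to bound $w(0)$ by a constant $M_1$ that does not depend on $\lambda$ or on the solution.} Theorem~\ref{crit}, with any $A>M_1\vee K_1$ and $B>\Phi(M_1)\vee K_1^2$, then gives a unique bounded solution on $[0,T]$.

\subsubsection{Generators bounded in the law of $Z$}

\begin{theorem}\label{g1}
Let Assumptions~\ref{A1} and~\ref{A3} hold with $\gamma_0=0$. Then \eqref{bsde} has a unique bounded solution on $[0,T]$, and
\[
\|Y\|_\infty\le M_1:=(K_1+K_2)e^{\bar\beta T},\qquad\|Z\|_\cZ^2\le\Phi(M_1).
\]
\end{theorem}

\begin{proof}
By \eqref{w}, $w(t)\le K_1+K_2+\bar\beta\int_t^Tw\,ds$. Gronwall's inequality gives $w(0)\le M_1$.
\end{proof}

In \cite[Theorem 3.5]{HHTW} it is assumed that $|g|\le\theta_t+K|y|+\frac\gamma2|z|^2+K|\mu_1|$ and $\int_0^T\theta_s^2ds\le K_3$. That theorem follows on taking $\beta=\beta_0=K$ and $K_2=\sqrt{TK_3}$, and the bounds depend only on $(K,K_1,K_3,\gamma,T)$.

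\subsubsection{Generators unbounded in the law of $Z$}

We begin with the strictly quadratic case. The two signs below are the two alternatives of \cite[Assumption 3(ii)]{HHTW}. As in the proof given there, the same alternative holds throughout.

\begin{assumption}\label{A4}
For some $\kappa\in\{-1,1\}$,
\[
\kappa\,g(t,y,z,\mu_1,\mu_2)\ge\frac{\tilde\gamma}2|z|^2-\theta_t-\beta|y|-\beta_0|\mu_1|-\gamma_0|\mu_2|^{1+\alpha}.
\]
\end{assumption}

\begin{theorem}\label{g2}
Let Assumptions~\ref{A1}, \ref{A3}, and~\ref{A4} hold, and put $c=\sup_{x\ge0}\big(\gamma_0x^{1+\alpha}-\frac{\tilde\gamma}8x^2\big)<\infty$. Then \eqref{bsde} has a unique bounded solution on $[0,T]$, and
\[
\|Y\|_\infty\le M_1:=2(K_1+K_2+cT)e^{2\bar\beta T},\qquad\|Z\|_\cZ^2\le4M_1/\tilde\gamma .
\]
\end{theorem}

\begin{proof}
Assumption~\ref{A4} gives $\frac{\lambda\tilde\gamma}2|Z|^2\le\kappa f+\rho$. So, for every stopping time $\tau\ge t$,
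\begin{equation}\label{strict}
\frac{\lambda\tilde\gamma}2\,\E_\tau\int_\tau^T|Z_s|^2ds\le\kappa\,(Y_\tau-\E_\tau\eta)+w(t)-K_1\le2w(t).
\end{equation}
Taking $\tau=t$ and then expectations, we find
\[
\lambda\gamma_0\int_t^Tv^{1+\alpha}ds\le\frac{\lambda\tilde\gamma}8\int_t^Tv^2ds+cT\le\frac12w(t)+cT .
\]
By the definition of $w$ and \eqref{w}, it follows that $w(t)\le2(K_1+K_2+cT)+2\bar\beta\int_t^Tw\,ds$. Hence $w(0)\le M_1$. The stated bound on $Z$ is \eqref{strict} with $\lambda=1$ and $t=0$.
\end{proof}

The bounds depend only on $(K_1,K_2,T,\alpha,\tilde\gamma,\gamma_0,\beta,\beta_0)$, so Theorem~\ref{g2} contains \cite[Theorem 3.8]{HHTW}. The next result contains \cite[Theorem 3.9]{HHTW}, with an explicit smallness condition. Note that $L_2$ does not depend on $\gamma_0$.

\begin{theorem}\label{g3}
Let Assumptions~\ref{A1} and~\ref{A2} hold with $\phi=\phi_0=0$ and $\gamma_0\le K_2L_2^{-\frac{1+\alpha}2}T^{-\frac{1-\alpha}2}$. Then \eqref{bsde} has a unique bounded solution on $[0,T]$, and $\|Y\|_\infty\le L_1$, $\|Z\|^2_\cZ\le L_2$.
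\end{theorem}

\begin{proof}
Condition \eqref{eps} holds with $\varepsilon=T$.
\end{proof}

The additive case follows by the shift used in \cite[Proposition 3.11]{HHTW}.

\begin{proposition}\label{g4}
Let $g=g_1(\omega,t,z)+g_2(t,\mu_2)$, where $g_1$ satisfies Assumption~\ref{A1}, $g_2$ is deterministic and Borel, and
\[
|g_1(t,z)|\le\theta_t+\frac\gamma2|z|^2,\qquad|g_2(t,\mu_2)|\le\theta_t+\gamma_0|\mu_2|^2 .
\]
Then \eqref{bsde} has a unique bounded solution on $[0,T]$, and $\|Y\|_\infty\le L_1+K_2+\gamma_0L_2$, $\|Z\|_\cZ^2\le L_2$.
\end{proposition}

\begin{proof}
For $Z\in\cZ^2$, the function $\ell(t)=\int_t^Tg_2(s,\PP_{Z_s})\,ds$ is deterministic, continuous, and bounded by $K_2+\gamma_0\|Z\|_\cZ^2$. So $(Y,Z)$ is a bounded solution for $g$ if and only if $(Y-\ell,Z)$ is one for $g_1$. Apply Theorem~\ref{g3} to $g_1$, which has no law term.
\end{proof}

\begin{remark}\label{counter}
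Assumption 5 of \cite{HHTW} formally allows $g_2$ to be random. The shift is then not adapted, and the conclusion can fail. Take $d=1$, $\eta=0$, $g_1=0$, $\theta=1$, and $g_2=\mathbf 1_{\{\mu_2\ne\delta_0\}}\sin W_t$. Both $(0,0)$ and
\[
(Y_t,Z_t)=2\big(1-e^{-(T-t)/2}\big)(\sin W_t,\cos W_t)
\]
are bounded solutions. The additive result of \cite{JLS2} also takes the law term to be deterministic.
\end{remark}

\section{Concluding Remark}\label{sec4}

Under Assumption~\ref{A1}, solving \eqref{bsde} reduces to finding an a priori bound for the generators $\lambda g$. The local and global theorems of \cite{HHTW} differ only in how that bound is obtained. No short time interval is needed for stability because the norms $u$ and $v$, which control the law terms, are deterministic and can be handled by Gronwall's inequality. The argument does use that $Y$ is one-dimensional, since a single change of measure has to remove the term $a|V|$ in Step~1 of Proposition~\ref{stab}. We have not revisited the comparison theorem, the particle systems, or the nonlocal PDE studied in the later sections of \cite{HHTW}.

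\end{document}
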